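\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Making higher order Schwarzian derivatives positive by conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\UHP}{{\mathbb H}}
\newcommand{\Crit}{{\mathcal C}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\interior}{\mathrm{int}\,}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\maketitle

\begin{abstract}
We show that a $C^{2d+1}$ interval map with non flat critical points and only
hyperbolic repelling periodic points is real-analytically conjugate to a map
whose inverse branches all have positive Schwarzian derivatives of orders
$1,\ldots,d$. This settles a problem of Kozlovski and Sands. With no hypothesis
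on the periodic points, positivity can be achieved outside any open set that
meets every non-repelling periodic orbit. An example shows that the conjugacy
must depend on $d$, even for real-analytic maps.
\end{abstract}

\section{Introduction}

Negative Schwarzian derivative is a useful hypothesis in interval dynamics
because it passes to iterates and limits their distortion. It is however a
property of the coordinate as much as of the map, and much work has gone into
recovering it for general smooth maps. Kozlovski~\cite{KO} proved it for first
entry maps to small neighbourhoods of the critical value of a unimodal map, and
van Strien and Vargas~\cite{SV} treated the multimodal case. Graczyk, Sands and
\'Swi\k{a}tek~\cite{GSS} obtained it for first return maps to a neighbourhood of
the critical point by changing the coordinate. A global version, in which the
map itself is conjugated to one with negative Schwarzian derivative, is due to
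Graczyk and Sands; see the introduction of~\cite{KS}.

To control derivatives of higher order, Kozlovski and Sands~\cite{KS} introduced
a sequence of Schwarzian derivatives. Suppose $Dg(x)\neq0$ and that some rational
map $\mathcal R$ of degree at most $k$ has the same $2k$-jet as $g$ at $x$. They
set $S_k(g)(x)=D^{2k+1}(\mathcal R^{-1}\circ g)(x)$, so that $S=S_1$ is the
classical Schwarzian derivative. An inequality for $S_k$ is understood to include
its existence. The conditions $S_1>0,\ldots,S_d>0$ are preserved by composition,
and the natural maps to impose them on are inverse branches.

A critical point $c$ of a $C^{2d+1}$ map $f$ is \emph{non flat} if locally
$f=\psi\circ P\circ\phi$, with $\phi$ and $\psi$ diffeomorphisms of class
$C^{2d+1}$, $\phi(c)=0$ and $|P(x)|=|x|^\alpha$ for some $\alpha>1$. Since $f$ is
$C^2$, Taylor's formula forces $\alpha\geq2$. The main theorem of~\cite{KS} is the
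following local statement.

\begin{fact}[{\cite[theorem 1]{KS}}] \label{fks}
Let $f$ be a $C^{2d+1}$ self-map of a compact interval with non flat critical
points. Every critical point outside the basins of the periodic attractors has a
neighbourhood $X$ with the following property: if $s\geq0$, $f^s(x)\in X$ and
$Df^{s+1}(x)\neq0$, then the local inverse of $f^{s+1}$ has
$S_1>0,\ldots,S_d>0$ at $f^{s+1}(x)$.
\end{fact}

Kozlovski and Sands left open, for $d>1$, whether a map with only hyperbolic
repelling periodic points can be conjugated so that \emph{all} its inverse
branches have this property. In this paper we show that it can. Our main result
needs no hypothesis on the periodic points:

\begin{theorem} \label{tmain}
Let $d\geq1$ and let $f:I\to I$ be a $C^{2d+1}$ map of a non-trivial compact
interval with non flat critical points. Let $U$ be an open subset of $I$ that
meets every periodic orbit which is not hyperbolic repelling. Then there is a
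real-analytic diffeomorphism $h:I\to I$ such that $\tilde f=h\circ f\circ h^{-1}$
satisfies
\[
S_k(\tilde f^{-1})(\tilde f(y))>0,\qquad k=1,\ldots,d,
\]
at every non-critical point $y\notin h(U)$, where $\tilde f^{-1}$ is the local
inverse near $y$.
\end{theorem}

Taking $U$ empty and composing gives the statement asked for in~\cite{KS}:

\begin{corollary} \label{cmain}
If moreover all periodic points of $f$ are hyperbolic repelling, then $f$ is
real-analytically conjugate to a map for which every inverse branch of every
iterate has $S_1>0,\ldots,S_d>0$ everywhere.
\end{corollary}

In the new coordinate these branches are thus, up to sign, matrix monotone of
order $d+1$, and the generalised Koebe lemma of~\cite{KS} applies to all of them.

The set $U$ cannot be omitted in general. By Singer's
theorem~\cite[theorem II.6.1]{MS}, each non-repelling periodic orbit of a map
with negative Schwarzian derivative attracts a critical point or an endpoint, and
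this property is invariant under conjugacy.

It is natural to hope for one conjugacy that serves all orders. By Loewner's
theorem the inverse branches would then extend holomorphically to the upper
half-plane, as they do in the Epstein class, so one should at least assume that
$f$ is real-analytic. Even this is not enough:

\begin{theorem} \label{tex}
There is a real-analytic unimodal map $f$, with a quadratic critical point,
negative Schwarzian derivative and only hyperbolic repelling periodic points,
which is not $C^1$ conjugate to any map whose inverse branches are $C^\infty$ and
satisfy $S_k\geq0$ for all $k$.
\end{theorem}

For $d=1$, theorem~\ref{tmain} amounts to a linear scalar inequality for the
Schwarzian derivative of $h$. For $d>1$ it is a nonlinear differential inequality
between matrices, and minima and averages of solutions are no longer available.
We first solve it with a coordinate that is singular at finitely many preimages
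of critical points, and then remove the singularities one at a time. The second
step uses $\alpha\geq2$. Maps that are smooth only away from their critical points
may have $1<\alpha<2$. They lie outside the hypotheses of theorem~\ref{tmain},
and we make no claim about them.

\medskip\noindent\emph{Organisation.}
Section~\ref{sorder} expresses positivity as an order relation between projective
structures. Section~\ref{slong} deduces from fact~\ref{fks} that the desired
inequality holds for all high iterates, and section~\ref{sper} solves it along a
single periodic itinerary. These are combined in section~\ref{ssing}, by means of
Krieger's marker lemma, into a singular solution, which is smoothed in
section~\ref{ssmooth}. Section~\ref{sex} proves theorem~\ref{tex}, and
section~\ref{smain} completes the proof of the main theorem.

\section{An order on projective structures} \label{sorder}

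In this section we restate the problem as an inequality for one function on $I$.
The integer $d$ is fixed and $f$ is as in theorem~\ref{tmain}. Its critical set
$\Crit$ is finite. A \emph{lap} of $f^m$ is a component of
$\{x\in I:Df^m(x)\neq0\}$.

For a $C^{2d+1}$ map $g$ with $Dg(x)\neq0$ put
\[
M(x,g)=\left[\frac{D^{i+j+1}g(x)}{(i+j+1)!\,Dg(x)}\right]_{i,j=0}^d .
\]
Call $g$ \emph{positive} at $x$ if this matrix is positive definite, and
\emph{semi-positive} if it is positive semi-definite. Let $\Delta_k$ be its
leading $k\times k$ minor. By the Schwarzian formula of~\cite[section 2]{KS}, if
$\Delta_k\neq0$ then $S_k(g)(x)=(2k+1)!\,\Delta_{k+1}/\Delta_k$. So $g$ is positive
at $x$ exactly when $S_1(g)(x),\ldots,S_d(g)(x)$ are all positive.

The next lemma is essentially contained in~\cite{DO,KS}. We write $\UHP$ for the
upper half-plane.

\begin{lemma}[Composition] \label{lcomp}
A composition of two semi-positive maps is semi-positive, and it is positive if
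one of them is. Real M\"obius maps are semi-positive. A real-analytic germ which
extends to a holomorphic map $\UHP\to\UHP$ and is not rational is positive.
\end{lemma}

\begin{proof}
For the first claim we may assume that the maps are polynomials fixing the base
point $0$. Then $M(0,g)$ is the coefficient matrix of
\[
L_g(z,w)=\frac{g(z)-g(w)}{Dg(0)\,(z-w)}
\]
modulo $z^{d+1}$ and $w^{d+1}$. Thus $g$ is semi-positive when
$L_g=\sum_i u_i(z)u_i(w)$ for some elements $u_i$ of the ring
$A=\R[z]/(z^{d+1})$, and positive when in addition the $u_i$ span $A$. Since
$L_g(0,0)=1$, some $u_i$ is a unit. Now
\[
L_{g_2\circ g_1}(z,w)=L_{g_2}(g_1(z),g_1(w))\,L_{g_1}(z,w).
\]
So if $(u_i)$ represents $g_2$ and $(v_j)$ represents $g_1$, the products
$(u_i\circ g_1)v_j$ represent $g_2\circ g_1$. Substitution of $g_1$ is an
automorphism of $A$, so these products span $A$ if either family does.

For a M\"obius map fixing $0$ we have $L_g=(1-bz)^{-1}(1-bw)^{-1}$. In the last
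case, Nevanlinna's representation~\cite[chapter II]{DO} gives
\[
Dg(x)\,v^TM(x,g)v=\kappa v_0^2+\int\Big(\sum_{i=0}^d v_i(\xi-x)^{-i-1}\Big)^2d\omega(\xi),
\]
where $\kappa\geq0$ and $\omega$ is a positive measure with infinite support.
\end{proof}

A \emph{structure} on an interval is a function $q$ of class $C^{2d-2}$. A
\emph{chart} of $q$ is a $C^{2d+1}$ diffeomorphism $h$ with $Sh=-q$. Charts are
unique up to composition with M\"obius maps. They exist locally: take
$h=\int y^{-2}$, where $y\neq0$ solves $D^2y=qy/2$. If $q\geq0$ on a compact
interval, the solution with $y=1$ and $Dy=0$ at the left endpoint never vanishes.
In that case there is a global chart, which is real-analytic if $q$ is.

The pull-back of $q$ by a local diffeomorphism $\phi$ is
\[
\phi^*q=(q\circ\phi)(D\phi)^2-S\phi .
\]
If $h$ is a chart of $q$ then $h\circ\phi$ is a chart of $\phi^*q$.

\begin{definition}
Let $q$ and $q'$ have charts $h$ and $h'$. We write $q\succ q'$ at $x$ if
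$h'\circ h^{-1}$ is positive at $h(x)$, and $q\succeq q'$ if it is semi-positive.
\end{definition}

By lemma~\ref{lcomp} these relations do not depend on the charts and are
transitive, a chain being strict if one of its links is. They are preserved by
pull-back. Looking at $S_1$ shows that $q\succ q'$ implies $q>q'$. Our aim is to
find a structure $q$ on $I$ with
\begin{equation} \label{egoal}
f^*q\succ q\quad\text{on } I\setminus\Crit ,
\end{equation}
since this says precisely that the inverse branches of $h\circ f\circ h^{-1}$ are
positive, $h$ being a chart of $q$.

For $r\neq0$ the \emph{jet of $q$ at $x$ in scale $r$} is
\[
j_rq(x)=\big(r^2q(x),\,r^3Dq(x),\,\ldots,\,r^{2d}D^{2d-2}q(x)\big)\in\R^{2d-1}.
\]
It is the jet at $0$ of the pull-back of $q$ by $t\mapsto x+rt$. The derivatives
of a normalised chart are polynomials in this jet. Hence $\succ$ is an open
relation on $\R^{2d-1}$, $\succeq$ is a closed one, and $q\succ q'$ at $x$ if and
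only if $j_rq(x)\succ j_rq'(x)$. We use this constantly.

A number $a$ also denotes the constant structure and the jet $(a,0,\ldots,0)$.
The structure $(\beta^2-1)/(2x^2)$ has the chart $|x|^\beta$. Its jet at $x$ in
scale $x$ does not depend on $x\neq0$, and we denote it by $\sigma_\beta$. Thus
$\sigma_1=0$.

\begin{lemma}[Models] \label{lmodel}
\begin{enumerate}
\item[(a)] If $h>0$ is a chart of $q$ and $0<\gamma<1$, then $h^\gamma$ is a chart
of $q'=q-\frac12(1-\gamma^2)(Dh/h)^2$, and $q\succ q'$.
\item[(b)] If $a>b\geq0$ then $a\succ b$. If $\beta>\gamma\geq1$ then
$\sigma_\beta\succ\sigma_\gamma$.
\item[(c)] Given a bounded set of jets, every sufficiently large constant $a$
satisfies $a\succ\xi$ for all $\xi$ in that set.
\item[(d)] The structure
\[
\mu(x)=\frac{5}{8(1+x^2)}+\frac{3}{2(1+x^2)^2}
\]
satisfies $\mu\succ0$ on $\R$ and $\sigma_2\succ j_x\mu(x)$ for $x\neq0$. Moreover
$j_x\mu(x)\to\sigma_{3/2}$ as $|x|\to\infty$.
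\end{enumerate}
\end{lemma}

\begin{proof}
A constant $a>0$ has the chart $e^{\sqrt{2a}\,x}$. So in (a) and (b) the changes of
chart are $\log t$ or $t^\theta$ with $0<\theta<1$, and lemma~\ref{lcomp} applies.
For (c) use the scale $a^{-1/2}$, in which $a$ becomes $1$ and the bounded set
tends to $0$. In (d), $\mu$ is even and has the chart $(x+\sqrt{1+x^2})^{3/2}$.
For $x\in\R$ and for $x>0$ respectively, the two changes of chart are
\[
\tfrac12\big(t^{2/3}-t^{-2/3}\big)\qquad\text{and}\qquad\big(\sqrt t+\sqrt{1+t}\,\big)^{3/2},
\]
and both map $\UHP$ into $\UHP$. The limit is clear from the formula for $\mu$.
\end{proof}

Let $\phi$ be continuous at $z$ and a local diffeomorphism on one side of $z$. We
say that it has \emph{exponent} $\beta$ on that side if, as $x\to z$, the maps
\[
t\mapsto\frac{\phi(z+t(x-z))-\phi(z)}{\phi(x)-\phi(z)}
\]
converge to $t^\beta$ in $C^{2d+1}$ on compact subsets of $(0,\infty)$.
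Diffeomorphisms have exponent $1$, and exponents multiply under composition. So an
iterate $F=f^m$ has an exponent $\beta\geq2$ on each side of each of its critical
points $z$. Near $z$ we have
\begin{equation} \label{epower}
|DF(x)|\asymp|x-z|^{\beta-1},\qquad |D^kF(x)|\leq C|x-z|^{1-k}|DF(x)|
\end{equation}
for $k\leq 2d+1$. Moreover
\begin{equation} \label{eend}
j_{x-z}(F^*q)(x)\to\sigma_\beta\quad\text{as } x\to z,
\end{equation}
uniformly for $q$ in bounded subsets of $C^{2d-2}(I)$, because such $q$ tend to
$0$ in the scale $F(x)-F(z)$.

\begin{lemma}[Stability] \label{lopen}
Let $T$ be a lap of $f^m$. The set of pairs $(q,q')$ of structures on $I$ such
that $(f^m)^*q'\succ q$ on $T$ is open in $C^{2d-2}(I)^2$.
\end{lemma}

\begin{proof}
Near a critical endpoint $z$ of $T$, the two jets in scale $x-z$ tend to
$\sigma_\beta$ and $0$, uniformly on bounded sets of pairs. So the inequality holds
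on a neighbourhood of $z$ common to all nearby pairs. The rest of $T$ is compact.
\end{proof}

\section{Long branches} \label{slong}

\emph{In sections~\ref{slong}--\ref{ssmooth} we assume that all periodic points of
$f$ are hyperbolic repelling.} An inequality involving $(f^m)^*$ is asserted at
the points where $Df^m\neq0$, unless a smaller set is named.

In this section we prove (\ref{egoal}) for all high iterates of $f$. This is an
analogue of the eventual negative Schwarzian derivative studied by
Webb~\cite{WE}. Coordinates with constant Schwarzian derivative were used for a
similar purpose in~\cite{GSS}. We begin by strengthening fact~\ref{fks}, applying
it to an auxiliary map.

\begin{lemma} \label{lks}
For every structure $q$ on $I$ there is an open neighbourhood $X$ of $\Crit$ such
that $(f^{s+1})^*0\succ q$ at $x$ whenever $f^s(x)\in X$.
\end{lemma}

\begin{proof}
Choose a constant $a>0$ with $a\succ q$ on $I$, and a chart $h$ of $a$ with $h(I)$
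disjoint from $I$. Put $\hat f=f$ on $I$ and $\hat f=h^{-1}$ on $h(I)$. Extend
$\hat f$ to a $C^{2d+1}$ self-map of a larger compact interval, with non flat
critical points. The $\hat f$-orbit of $c\in\Crit$ stays in $I$, where all periodic
orbits are repelling. So $c$ is not in the basin of a periodic attractor of
$\hat f$.

Let $X$ be the union over $c\in\Crit$ of the neighbourhoods which fact~\ref{fks}
provides for $\hat f$. If $f^s(x)\in X$ then $\hat f^{s+1}(h(x))\in X$, and so
$(f^{s+1}\circ h^{-1})^*0\succ0$ at $h(x)$. Pulling back by $h$ gives
$(f^{s+1})^*0\succ h^*0=a\succ q$ at $x$.
\end{proof}

Call the segment $x,\ldots,f^{m-1}(x)$ \emph{free} if it avoids $X$. Such segments
are controlled by Ma\~n\'e's theorem.

\begin{fact}[{\cite{MA}, \cite[theorem III.5.1]{MS}}] \label{fmane}
Let $f$ be a $C^2$ self-map of a compact interval with only hyperbolic repelling
periodic points, and let $X$ be a neighbourhood of its critical set. There are
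$C>0$ and $\lambda>1$ such that $|Df^m(x)|\geq C\lambda^m$ on every free segment.
\end{fact}

\begin{proposition} \label{plong}
\begin{enumerate}
\item[(a)] For every structure $q$ on $I$ there is a constant $a>0$ such that
$(f^m)^*a\succ q$ for all $m\geq0$.
\item[(b)] There is a constant $a_0>0$ such that $(f^m)^*a_0\succ0$ for all
$m\geq0$ and, for every structure $q$ on $I$, $(f^m)^*a_0\succ q$ for all
sufficiently large $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $q$, take $X$ from lemma~\ref{lks}. Consider a free segment of length $m$
starting at $x$. Put $y=f^m(x)$ and let $g_i$ be the local inverse of $f^i$ sending
$y$ to $f^{m-i}(x)$. By fact~\ref{fmane}, $|Dg_i(y)|\leq C^{-1}\lambda^{-i}$. The
chain rule gives
\[
\frac{D^2g_m}{Dg_m}=-\sum_{i=1}^m\Big(\frac{D^2f}{Df}\circ g_i\Big)\,Dg_i .
\]
Differentiate this identity and use induction on $k$. We obtain
$|D^kg_m(y)|\leq C'|Dg_m(y)|$ for $k\leq2d+1$, with $C'$ independent of the free
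segment. Hence the jets $j_1(g_m^*0)(y)$ form a bounded set, and
\begin{equation} \label{efree}
j_1(g_m^*q)(y)-j_1(g_m^*0)(y)=O(\lambda^{-2m}).
\end{equation}
Note that $(f^m)^*a\succ q$ at $x$ means $a\succ g_m^*q$ at $y$.

(a) By lemma~\ref{lmodel}(c) there is $a$ such that $(f^m)^*a\succ q$ and
$(f^m)^*a\succ0$ on all free segments. If a segment is not free, let $s$ be the
time of its last visit to $X$. Then
\begin{equation} \label{elast}
(f^m)^*a=(f^{s+1})^*(f^{m-s-1})^*a\succ(f^{s+1})^*0\succ q .
\end{equation}

(b) Let $a_1$ be given by (a) for the structure $0$, and put $a_0=2a_1$. Then
$(f^m)^*a_0\succ0$ for all $m$. So (\ref{elast}) holds with $a=a_0$ on every segment
that is not free. For free segments, the closure $K$ of the set of jets
$j_1(g_m^*0)(y)$ is compact, and $a_0\succ a_1\succeq\xi$ for all $\xi\in K$. Hence
$a_0\succ\xi$ for all $\xi$ near $K$, and (\ref{efree}) finishes the proof.
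\end{proof}

\section{Periodic itineraries} \label{sper}

Proposition~\ref{plong} says nothing useful about one turn around a short
periodic orbit. In this section we solve (\ref{egoal}) for a single branch of an
iterate, which will take care of such orbits.

\begin{lemma} \label{lper}
Let $T$ be a lap of $F=f^p$, $p\geq1$, and let $a>0$. There is a structure $q$ on
$I$ such that $q\succ a$ on $I$ and $F^*q\succ q$ on $T$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of points whose $F$-orbit stays in $\overline T$. It is
empty or a compact interval which $F$ maps monotonically into itself. A monotone
$C^1$ self-map of a non-trivial compact interval has a non-repelling periodic
point. So $\Gamma$ is empty or a single repelling fixed point of $F$. In particular
$T\neq I$, and $T$ has a critical endpoint.

Take $K$ larger than twice the exponent of $F$ at each critical endpoint of $T$,
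and put
\[
\theta_0(x)=\sum_{k\geq0}K^{-k}\,\dist(F^k(x),\overline T).
\]
This function is continuous. On $\overline T$ it satisfies
$\theta_0\circ F=K\theta_0$ and vanishes only on $\Gamma$. Choose $\delta>0$ so
small that $|DF|>1$ on $\Gamma_\delta=\{x\in\overline T:\theta_0(x)\leq\delta\}$.
A partition of unity gives a smooth function $\theta$ on $I$ with
\[
\max(\theta_0,\delta)\leq\theta\leq\max(2\theta_0,\delta),
\]
since locally a constant satisfies these bounds. Then
\begin{equation} \label{elyap}
\theta\circ F\geq\theta\ \text{ on }\overline T,\qquad
\theta\circ F\geq\tfrac12K\theta\ \text{ on }\overline T\setminus\Gamma_\delta .
\end{equation}

Put $\ell=e^{-\Lambda\theta}$ and $q=\ell^{-2}$. Since $\theta\geq\delta$,
\begin{equation} \label{ethin}
j_{\ell(x)}q(x)\to1\quad\text{as }\Lambda\to\infty,\text{ uniformly on } I.
\end{equation}
In the same scale $a$ tends to $0$, so $q\succ a$ for large $\Lambda$.

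Suppose that $F^*q\succ q$ fails at points $x=x_\Lambda\in T$ along a sequence
$\Lambda\to\infty$. We pass freely to subsequences and assume $x\to x_\infty$. Let
$z$ be the critical endpoint of $T$ nearest to $x$, let $\beta$ be the exponent of
$F$ there, and put $\rho=|x-z|$.

If $\rho/\ell(x)\to0$, then in scale $x-z$ the jets of $F^*0$ and $q$ tend to
$\sigma_\beta$ and $0$, by (\ref{eend}) and (\ref{ethin}). So
$F^*q\succ F^*0\succ q$ at $x$, a contradiction.

Otherwise $\rho\geq c\,\ell(x)$ for some $c>0$. Put $r=\ell(F(x))/|DF(x)|$. There
are three possibilities.
\begin{itemize}
\item If $x_\infty=z$, then $r/\ell(x)\leq C\ell(F(x))/\ell(x)^\beta\to0$, by
(\ref{epower}), (\ref{elyap}) and $K>2\beta$.
\item If $x_\infty\in T\setminus\Gamma_\delta$, then $r/\ell(x)\to0$ by
(\ref{elyap}).
\item If $x_\infty\in\Gamma_\delta$, then $r/\ell(x)\leq1/|DF(x)|$, whose limit is
less than $1$.
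\end{itemize}
In each case $r/\rho\to0$, and we may assume $r/\ell(x)\to\kappa<1$. By
(\ref{epower}), $F$ is then asymptotically affine at $x$ in scale $r$. So
(\ref{ethin}) gives $j_r(F^*q)(x)\to1$ and $j_rq(x)\to\kappa^2$. As
$1\succ\kappa^2$, this is again a contradiction.
\end{proof}

\section{A singular solution} \label{ssing}

In this section we solve (\ref{egoal}) away from a finite set. The solution is
the pull-back of one of finitely many structures by an iterate of $f$, the number
of iterations being a stopping time for the itinerary.

The stopping time comes from Krieger's marker lemma~\cite{KR}; see also
\cite[lemma 10.1.8]{LM}. Fix a finite alphabet and an integer $N\geq2$, and
consider two-sided sequences $(x_i)$.

\begin{fact} \label{fmark}
There are $R\geq N$ and a set of words of length $2R+1$ with the following
properties, where a position $i$ is called \emph{marked} if
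$x_{i-R}\cdots x_{i+R}$ belongs to the set. Distinct marked positions are at least
$N$ apart. If no position in $(i-N,i+N)$ is marked, then $x_{i-N}\cdots x_{i+N}$ has
a period less than $N$.
\end{fact}

We also use the theorem of Fine and Wilf~\cite{FW}: a word of length at least
$p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$. It implies that if two
words with periods less than $N$ overlap in at least $2N$ symbols, then they and
their union have the same least period.

Let $\W$ contain exactly one cyclic shift of each primitive word of length less
than $N$. A \emph{stopping rule} of length $L$ assigns to some of the words of
length $L$ a \emph{type} in $\{*\}\cup\W$. The time $t$ is a \emph{stop} of type
$\nu$ if $x_{t-L}\cdots x_{t-1}$ has type $\nu$.

\begin{lemma}[Stopping rule] \label{lstop}
For every $N'\geq1$ there are a stopping rule and an integer $G$ such that any $G$
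consecutive times contain a stop, and consecutive stops $t<t'$ of types $\nu,\nu'$
satisfy:
\begin{enumerate}
\item[(a)] if $\nu=\nu'=*$ then $t'-t\geq N$;
\item[(b)] if $\nu=w\in\W$ then either $t'-t\geq N'$, or $\nu'=w$ and
$x_t\cdots x_{t'-1}=w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Delta=R+N+N'$, $L=\Delta+R+2N$ and $G=L+N$. Give $t$ the type $*$ if
$t-\Delta$ is marked. Give it the type $w$ if $x_{t-L}\cdots x_{t-1}$ is a suffix of
$\cdots www$. Both conditions depend only on $x_{t-L}\cdots x_{t-1}$, and (a) is
immediate.

Let $t$ have type $w$ and let $t\leq t'<t+N'$. The windows of radius $R$ around
$t'-\Delta$ and $t'-\Delta+|w|$ both lie in $[t-L,t-1]$, so they carry the same
word. These positions are less than $N$ apart, so neither is marked, and $t'$ does
not have type $*$. If $t'$ has type $w'\in\W$, then the two periodic words of length
$L$ overlap in at least $2N$ symbols, so their union has least period $|w|=|w'|$.
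Hence $w'=w$, and $t'-t$ is a multiple of $|w|$. If $t'>t$ it follows that $t+|w|$
is a stop of type $w$. This proves (b). The case $t'=t$ shows that types are well
defined.

Finally, suppose that $[t,t+G)$ contains no stop of type $*$. Then no position in
$[t-\Delta,t-\Delta+G)$ is marked. By fact~\ref{fmark} and the remark on overlaps,
the word occupying these positions has a period less than $N$. So there is a stop
with type in $\W$ in $[t-\Delta+L,t-\Delta+L+N)\subset[t,t+G)$.
\end{proof}

\begin{definition}
A pair $(Z,Q)$ is \emph{admissible} if
\begin{itemize}
\item $Z\subset I$ is finite and contains no periodic point;
\item $Q$ is a structure on $I\setminus Z$ with $Q\succ0$;
\item on each side of each point of $Z$, $Q$ has a chart of exponent at least $2$;
\item $f^*Q\succ Q$ outside $\Crit\cup Z\cup f^{-1}(Z)$.
\end{itemize}
\end{definition}

\begin{proposition} \label{psing}
There is an admissible pair.
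\end{proposition}

\begin{proof}
The alphabet is the set of laps of $f$. If $Df^n(x)\neq0$, the \emph{itinerary}
$x_0\cdots x_{n-1}$ lists the laps containing $x,\ldots,f^{n-1}(x)$. The set $T_w$ of
points with itinerary $w$ is empty or a lap of $f^{|w|}$.

We make the following choices, in order. Put $q_*=a_0$, the constant of
proposition~\ref{plong}(b), and choose $N\geq2$ with
\begin{equation} \label{et1}
(f^m)^*q_*\succ q_*\quad\text{for } m\geq N .
\end{equation}
This fixes $\W$. By proposition~\ref{plong}(a) there is $a$ with
$(f^m)^*a\succ q_*$ for all $m\geq0$. For each $w\in\W$, lemma~\ref{lper} gives a
structure $q_w\succ a$ such that
\begin{equation} \label{et2}
(f^m)^*q_w\succ q_*\ \text{ for } m\geq0,\qquad
(f^{|w|})^*q_w\succ q_w\ \text{ on } T_w .
\end{equation}
(If $T_w$ is empty, take $q_w=2a$.) In particular $q_\nu\succeq a_0$ for every type
$\nu$. So by proposition~\ref{plong}(b) there is $N'$ with
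\begin{equation} \label{et3}
(f^m)^*q_\nu\succ q_w\quad\text{for } m\geq N',\ \nu\in\{*\}\cup\W,\ w\in\W .
\end{equation}
Take the stopping rule, its length $L$, and $G$ from lemma~\ref{lstop}. By that
lemma and (\ref{et1})--(\ref{et3}), consecutive stops $t<t'$ of types $\nu,\nu'$ in
the itinerary of a point $x$ satisfy
\begin{equation} \label{etrans}
(f^{t'-t})^*q_{\nu'}\succ q_\nu\quad\text{on the lap of $f^{t'-t}$ containing } f^t(x).
\end{equation}
As $t'-t\leq G$, these are finitely many inequalities.

Let $h_\nu>0$ be a chart of $q_\nu$ on $I$. For $L\leq n<L+G$ let $q_{\nu,n}$ be the
structure with chart $h_\nu^{1+(L+G-n)\eta}$, where $\eta>0$. By
lemma~\ref{lmodel}(a),
\begin{equation} \label{echain}
q_{\nu,L}\succ q_{\nu,L+1}\succ\cdots\succ q_{\nu,L+G-1}\succ q_\nu .
\end{equation}
By lemma~\ref{lopen} we can fix $\eta$ so small that (\ref{etrans}) remains true
when $q_\nu$ and $q_{\nu'}$ are replaced by any $q_{\nu,n}$ and $q_{\nu',n'}$.

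For $x\in I$ let $n(x)$ be the least $n\geq L$ such that $Df^n(x)\neq0$ and $n$ is a
stop of $x_0\cdots x_{n-1}$, and let $\nu(x)$ be the type of this stop. Let $Z$ be
the set of points where no such $n$ exists. It consists of critical points of
$f^{L+G}$, so it is finite and contains no periodic point. Off $Z$ the functions
$n<L+G$ and $\nu$ are locally constant, and we put
\[
Q=(f^n)^*q_{\nu,n}.
\]
Since $q_{\nu,n}\succ a_0$, we have $Q\succ0$. On one side of a point $z\in Z$ the
functions $n$ and $\nu$ are constant near $z$. For this value of $n$ we have
$Df^n(z)=0$, as otherwise $z$ would share the itinerary of length $n$ and would not
be in $Z$. So on this side $Q$ has a chart of exponent at least $2$.

Finally let $x\notin\Crit\cup Z\cup f^{-1}(Z)$, with $n=n(x)$ and $\nu=\nu(x)$. A
time $t\geq L$ is a stop for $f(x)$ exactly when $t+1$ is a stop of the same type
for $x$. If $n>L$, then $n(f(x))=n-1$, and (\ref{echain}) gives
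\[
f^*Q=(f^n)^*q_{\nu,n-1}\succ(f^n)^*q_{\nu,n}=Q\quad\text{at } x.
\]
If $n=L$, then $t'=n(f(x))+1$ is the next stop for $x$. Let $\nu'$ be its type. The
perturbed form of (\ref{etrans}) gives
\[
f^*Q=(f^L)^*(f^{t'-L})^*q_{\nu',t'-1}\succ(f^L)^*q_{\nu,L}=Q\quad\text{at } x.\qedhere
\]
\end{proof}

\section{Removing the singularities} \label{ssmooth}

In this section we show that $Z$ can be made empty. The geometric reason is that a
chart of exponent $\beta$ opens a sector of angle $\pi/\beta$ onto a half-plane.
When $\beta\geq2$ the sectors on the two sides of a singular point do not overlap,
so they can be joined near their vertex. The structure $\mu$ of
lemma~\ref{lmodel}(d) does the joining.

\begin{lemma}[Smoothing] \label{lsmooth}
Let $Q'\succ Q$ be structures on a punctured neighbourhood of $0$. Suppose that on
each side of $0$ the structure $Q$ has a chart of exponent at least $2$, and let
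$a>0$. For every small $\delta>0$ there is a structure $\tilde Q$ on
$[-\delta,\delta]$, equal to $Q$ near $\pm\delta$, such that $\tilde Q\succ a$
everywhere and $Q'\succ\tilde Q$ away from $0$.
\end{lemma}

\begin{proof}
We first lower the exponent to $3/2$. Consider the side $x>0$, and let $h>0$ be a
chart of exponent $\beta\geq2$ with $h(0)=0$. For a function $\tau$ put
\[
Q_\tau=Q-\tau\,(Dh/h)^2 .
\]
Write $\gamma(\tau)=\beta\sqrt{1-2\tau}$ and define $\tau_1\in(0,1/2)$ by
$\gamma(\tau_1)=3/2$. Suppose that $\tau$ takes values in $[0,\tau_1]$ and that
$|x^iD^i\tau|\leq\eta$ for $1\leq i\leq2d-2$. Then, uniformly in such $\tau$,
\begin{equation} \label{eslow}
j_xQ_\tau(x)=\sigma_{\gamma(\tau(x))}+o(1)+O(\eta)\quad\text{as } x\to0 .
\end{equation}
The constant $a$ tends to $0$ in scale $x$. So for small $\delta$ we have
$Q_\tau\succ a$ on $(0,\delta]$ for every constant $\tau\in[0,\tau_1]$.

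We now choose a smooth function $\tau$, moving from $\delta$ towards $0$.
\begin{itemize}
\item On $[\delta/2,\delta]$ let $\tau$ be $\tau_0$ times a fixed cut-off function,
equal to $0$ near $\delta$ and to $1$ near $\delta/2$. If $\tau_0\in(0,\tau_1)$ is
small, then $Q'\succ Q_\tau\succ a$ on this compact interval.
\item On $[\delta_1,\delta/2]$ keep $\tau=\tau_0$. By lemma~\ref{lmodel}(a) we have
$Q\succ Q_\tau\succ a$ there, whatever the value of $\delta_1$.
\item On $(0,\delta_1]$ let $\tau$ pass from $\tau_0$ to $\tau_1$ as a slowly varying
function of $\log x$, and then stay constant. We have
$\sigma_\beta\succ\sigma_\gamma\succ0$ for $\gamma$ in the compact interval
$[3/2,\gamma(\tau_0)]$. So (\ref{eslow}) gives $Q\succ Q_\tau\succ a$ if $\delta_1$
and $\eta$ are small.
\end{itemize}
Do the same for $x<0$. The result is a structure $\hat Q$ on $0<|x|\leq\delta$ with
$Q'\succ\hat Q\succ a$ and $j_x\hat Q(x)\to\sigma_{3/2}$ as $x\to0$.

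Let $\mu_\epsilon(x)=\epsilon^{-2}\mu(x/\epsilon)$. Let $\chi$ be a cut-off function
equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$, and put
\[
\tilde Q(x)=\chi(x/\sqrt\epsilon)\,\mu_\epsilon(x)+\big(1-\chi(x/\sqrt\epsilon)\big)\,\hat Q(x).
\]
It suffices to check that $Q\succ\tilde Q\succ a$ for $|x|\leq2\sqrt\epsilon$ when
$\epsilon$ is small, the first inequality for $x\neq0$ only.

On $\sqrt\epsilon\leq|x|\leq2\sqrt\epsilon$ both $\mu_\epsilon$ and $\hat Q$ tend to
$\sigma_{3/2}$ in scale $x$ as $\epsilon\to0$, and hence so does $\tilde Q$. Both
inequalities follow from $\sigma_\beta\succ\sigma_{3/2}\succ0$.

On $|x|\leq\sqrt\epsilon$ we have $\tilde Q=\mu_\epsilon$. The jets
$j_x\mu_\epsilon(x)$ belong to the compact set
\[
\{j_y\mu(y):y\neq0\}\cup\{0,\sigma_{3/2}\}.
\]
By lemma~\ref{lmodel}, every $\xi$ in this set satisfies
$\sigma_\beta\succeq\sigma_2\succ\xi$. Since $j_xQ(x)\to\sigma_\beta$, it follows that
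$Q\succ\mu_\epsilon$. For the other inequality use the scale
$r=\pm\sqrt{x^2+\epsilon^2}$, with the sign of $x$. The jets $j_r\mu_\epsilon(x)$,
together with $\sigma_{3/2}$, lie in a compact set independent of $\epsilon$ whose
elements satisfy $\xi\succ0$. In this scale $a$ tends to $0$, so
$\mu_\epsilon\succ a$.
\end{proof}

\begin{proposition} \label{pglobal}
There is a structure $Q>0$ on $I$ satisfying (\ref{egoal}).
\end{proposition}

\begin{proof}
By proposition~\ref{psing} it is enough to remove one point from the set $Z$ of an
admissible pair $(Z,Q)$. As $Z$ is finite and contains no periodic point, some
$z\in Z$ has no preimage in $Z$. Put $\tilde Z=Z\setminus\{z\}$. Note that
\begin{equation} \label{ez}
z\in\Crit\cup f^{-1}(\tilde Z).
\end{equation}
Indeed $f(z)\neq z$, so otherwise $f^*Q$ would be bounded near $z$, whereas
$f^*Q>Q\to+\infty$ there.

Let $Y$ be a compact neighbourhood of $f^{-1}(z)$ disjoint from $Z$. Apply
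proposition~\ref{plong}(a) to a structure on $I$ that agrees with $Q$ near $Y$. This
gives $a>0$ with $f^*a\succ Q$ on $Y\setminus\Crit$. Let $B$ be a closed
$\delta$-neighbourhood of $z$ in $I$, so small that $f^{-1}(B)\subset Y$,
$B\cap Y=\emptyset$, and $B\setminus\{z\}$ avoids $\Crit\cup Z\cup f^{-1}(Z)$. Define
$\tilde Q$ on $B$ by lemma~\ref{lsmooth}, with $Q'=f^*Q$. If $z$ is an endpoint of
$I$, first extend $Q$ and $Q'$ by reflection. Put $\tilde Q=Q$ outside $B$.

Let $x\notin\Crit\cup\tilde Z\cup f^{-1}(\tilde Z)$. Then $x\neq z$ by (\ref{ez}). If
$x\in B$, then $f(x)\notin B$ and $f^*\tilde Q=f^*Q\succ\tilde Q$ at $x$. If
$f(x)\in B$, then $x\in Y$ and
\[
f^*\tilde Q\succ f^*a\succ Q=\tilde Q\quad\text{at } x.
\]
At all other points nothing has changed. So $(\tilde Z,\tilde Q)$ is admissible.
\end{proof}

\section{Dependence on the order} \label{sex}

In this section we prove theorem~\ref{tex}. The idea is to make the analytic
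continuation of an inverse branch, taken past a critical value, bend back and
cross the real line. We use Loewner's theorem in the following form.

\begin{fact}[{\cite[proposition 1]{KS}}] \label{floew}
A $C^\infty$ diffeomorphism of an open interval onto its image with $S_k\geq0$ for
all $k$ is real-analytic, and extends holomorphically to $\C\setminus\R$ with values
in $\C\setminus\R$.
\end{fact}

\begin{proof}[Proof of theorem~\ref{tex}]
Let $b_0=-1.5436\ldots$ be the real root of $b^3+2b^2+2b+2$. Put $t=1/20$ and, for
small $\epsilon\geq0$,
\[
\psi(z)=z-\frac{\epsilon z}{z^2+t^2},\qquad f(x)=\big(\psi^{-1}(x)\big)^2+b .
\]
Here $\psi$ is an odd real-analytic diffeomorphism of $\R$, so $f$ is even. For
$\epsilon=0$ we have $f^3(0)+f^2(0)=b(b^3+2b^2+2b+2)$, and $b_0$ is a simple root. So
we can choose $b=b(\epsilon)\to b_0$ with $f^3(0)=-f^2(0)$. Then
$p=f^3(0)\approx-0.839$ is a repelling fixed point.

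Fix a small $\epsilon>0$. The map $f$ is unimodal on the invariant interval
$I=[b,f(b)]$, and has negative Schwarzian derivative because $\psi$ is $C^3$ close
to the identity. The critical point and both endpoints are eventually mapped to
$p$. By Singer's theorem all periodic points are hyperbolic repelling.

The inverse branch fixing $p$ is $g(y)=\psi(-\sqrt{y-b})$. Let $\Omega$ be the open
disc with diameter $J=(-1.3,0.1)$. By the Schwarz lemma for slit planes,
$y\mapsto-\sqrt{y-b_0}$ maps $\Omega$ into the disc with diameter $(-1.29,-0.49)$.
That disc is compactly contained in $\Omega$ and stays away from the poles $\pm it$
of $\psi$. So, $\epsilon$ being small, $g$ maps $\Omega$ holomorphically into a
compact subset of itself, and $g^n\to p$ uniformly on $\Omega$.

Suppose that $h$ is a $C^1$ conjugacy to a map $\tilde f$ as in the theorem.
Fact~\ref{floew} applies to the inverse branches of $\tilde f$, and by composition
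its conclusion holds for those of the iterates. Let $\tilde g=h\circ g\circ h^{-1}$
and $\lambda=Dg(p)$. The Koenigs functions
\[
\kappa=\lim\lambda^{-n}(g^n-p),\qquad
\tilde\kappa=\lim\lambda^{-n}(\tilde g^n-h(p))
\]
are analytic local diffeomorphisms, and $\tilde\kappa\circ h=Dh(p)\,\kappa$. So $h$
is analytic near $p$. The relation $\tilde g^n\circ h=h\circ g^n$ then shows that it
is analytic on $J$. Fix $n$ so large that $h$ is holomorphic on a neighbourhood of
$g^n(\Omega)$.

Put $\Theta(u)=f^2(b+u)$, so that $f^3(\psi(w))=\Theta(w^2)$. We have $\Theta(0)=p$
and $D\Theta(0)\approx-5.2$, and $\Theta$ is a real-analytic diffeomorphism of
$[-t^2,t^2]$ into $J$. For a suitable inverse branch $\Phi$ of $\tilde f^{n+3}$ and
all small $w>0$,
\begin{equation} \label{econt}
\Phi\big(h(\Theta(w^2))\big)=h\big(g^n(\psi(w))\big).
\end{equation}

The point $w_0=i\sqrt{t^2-\epsilon}$ is a simple zero of $\psi$, and $\psi$ maps the
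segment $[0,w_0]$ into $[0,it]\subset\Omega$. Let $V$ be a thin convex neighbourhood
of this segment, and let $V^+$ be its intersection with the open first quadrant.
The right side of (\ref{econt}) is holomorphic on $V$. On $V^+$ the point $w^2$ is
non-real and close to $[-t^2,0]$, so $h(\Theta(w^2))$ is non-real. Thus the left side
is holomorphic and non-real on $V^+$, and (\ref{econt}) holds there by analytic
continuation.

However $D\psi(w_0)$ is real and non-zero. So a curve on which $\psi$ is real
crosses the imaginary axis at $w_0$ and enters $V^+$. The right side of
(\ref{econt}) is real on this curve, a contradiction.
\end{proof}

\section{Proof of the main theorem} \label{smain}

Suppose first that all periodic points of $f$ are hyperbolic repelling. By
lemma~\ref{lopen}, the structure of proposition~\ref{pglobal} can be replaced by a
polynomial $q>0$ which still satisfies (\ref{egoal}). Let $h$ be a real-analytic
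chart of $q$ on $I$, composed with an affine map so that $h(I)=I$. By (\ref{egoal}),
every inverse branch of $h\circ f\circ h^{-1}$ is positive. This proves
theorem~\ref{tmain} in this case and, with lemma~\ref{lcomp},
corollary~\ref{cmain}.

We reduce the general case to this one by modifying $f$ inside $U$. This needs the
theorem of Martens, de Melo and van Strien.

\begin{fact}[{\cite{MMS}, \cite[chapter IV, theorem B]{MS}}] \label{fmms}
For a $C^2$ self-map of a compact interval with non flat critical points, the
periodic orbits that are not hyperbolic repelling have bounded periods.
\end{fact}

\begin{lemma} \label{lsurg}
Let $f$ and $U$ be as in theorem~\ref{tmain}. There is a $C^{2d+1}$ self-map
$\hat f$ of a compact interval containing $I$, with non flat critical points and
only hyperbolic repelling periodic points, which agrees with $f$ on a neighbourhood
of $I\setminus U$ in $I$.
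\end{lemma}

\begin{proof}
Extend $f$ to a map of a larger interval into its interior, with non flat critical
points, and add the new points to $U$. We may thus assume
$f(I)\subset\interior I$.

Next we remove the neutral orbits. By fact~\ref{fmms} the set of neutral periodic
points is compact, and it contains no critical point. So there is a finite union
$O$ of open intervals, with disjoint closures contained in $U\setminus\Crit$, that
meets every neutral orbit. Let $E$ be the separable Banach space of $C^{2d+1}$
functions vanishing outside $O$. For small $u\in E$ the map $f+u$ has the same
critical points as $f$, and each of its neutral orbits meets $O$. For each $n$ and
each sign, consider the $C^1$ map
\[
(u,x)\mapsto\big((f+u)^n(x)-x,\ D(f+u)^n(x)\pm1\big).
\]
It is a submersion at every zero for which $x$ has least period $n$, as one sees by
varying the value and the derivative of $u$ at one point of the orbit in $O$. These
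zeros therefore form a submanifold of codimension two. By the Sard--Smale theorem
its projection to $E$ is meagre. Replacing $f$ by a suitable $f+u$, we may assume
that all periodic points are hyperbolic.

By fact~\ref{fmms} there are now finitely many attracting orbits, and each meets
$U$. We remove them one at a time. Let $p\in U$ be attracting, of least period $n$.
Choose a small compact interval $V\subset U$ around $p$, with non-critical
endpoints, and a compact interval $V'$ with $f(V)\subset\interior V'$, such that
\[
V_2=f^{n-1}(V')\subset\interior V,\qquad
f^i(V')\cap V=\emptyset\ \text{ for } 0\leq i<n-1 .
\]
Choose a compact interval $V_1'\subset\interior V'$ which $f^{n-1}$ maps
diffeomorphically onto an interval $V_1\subset V_2$.

With $b_0$ as in section~\ref{sex}, the polynomial $x^2+b_0$ maps $[-1.6,1.6]$ into
its interior. Its critical point is strictly preperiodic, so all its periodic
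points are repelling. Change $f$ on a compact subset of $\interior V$ to a
$C^{2d+1}$ map $\hat f$ with non flat critical points such that
\begin{itemize}
\item $\hat f(V)\subset V'$ and $\hat f(V_2)\subset V_1'$;
\item $f^{n-1}\circ\hat f:V_1\to V_1$ is affinely conjugate to $x^2+b_0$ on
$[-1.6,1.6]$.
\end{itemize}
Then $\hat f^n(V)\subset V_2$ and $\hat f^n(V_2)\subset V_1$. So every periodic orbit
of $\hat f$ that meets $V$ also meets $V_1$, and is hyperbolic repelling. The other
periodic orbits of $\hat f$ are orbits of $f$ with unchanged multipliers. The
number of attracting orbits has thus decreased, and after finitely many steps none
is left.
\end{proof}

Apply the first case to $\hat f$, restrict the resulting conjugacy to $I$, and
compose it with an affine map so that it maps $I$ onto $I$. At each point of
$I\setminus U$ the maps $f$ and $\hat f$ have the same jet, so the inequalities
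obtained for $\hat f$ hold there for $f$. This proves theorem~\ref{tmain}. \qed

\end{document}
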